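\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newcommand{\Kb}{\overline{K}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\title[A short proof of the geometric Bogomolov conjecture]
{A short proof of the geometric Bogomolov conjecture for
nowhere degenerate abelian varieties with trivial trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the geometric Bogomolov conjecture for nowhere
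degenerate abelian varieties with trivial trace, due to Yamaki in
dimension $5$ and to Xie and Yuan in general. The proof works in every
dimension and characteristic. Beyond basic algebraic geometry and the
theory of abelian varieties, it uses the Lang--N\'eron theorem, the Hodge
index theorem and the purity of the branch locus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric Bogomolov conjecture}

Throughout, $K$ is the function field of a normal projective variety
$\BB$ of positive dimension over an algebraically closed field $k$, and
$\Kb$ is an algebraic closure of $K$. Heights over $\Kb$ are taken with
respect to a fixed ample line bundle $\mathcal{H}$ on $\BB$
(cf.\ \cite{Lang}).

An even ample line bundle $L$ on an abelian variety $A$ over $\Kb$
determines a canonical height $\widehat{h}_L \geq 0$ on $A(\Kb)$.
A closed subvariety $X$ of $A$ \emph{has dense small points} if
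\[
\{ x \in X(\Kb) \mid \widehat{h}_L(x) \leq \epsilon \}
\]
is Zariski dense in $X$ for every $\epsilon > 0$. The choice of $L$ does
not matter. Examples are the \emph{torsion subvarieties}, that is, the
translates of abelian subvarieties by torsion points. Further examples
come from the \emph{$\Kb/k$-trace}
$\Tr_A : \widetilde{A} \otimes_k \Kb \to A$, the universal homomorphism
to $A$ from an abelian variety defined over $k$. The subvarieties
$\Tr_A(\widetilde{Y} \otimes_k \Kb) + T$, with $\widetilde{Y}$ a closed
subvariety of $\widetilde{A}$ and $T$ a torsion subvariety, are called
\emph{special}. As an analogue of the theorems of Ullmo \cite{Ullmo} and
Zhang \cite{Zhang} over number fields, Yamaki formulated the following.

\begin{Conjecture}[Conjecture 2.9 of \cite{Y13}] \label{conj}
A closed subvariety of an abelian variety over $\Kb$ has dense small
points exactly when it is special.
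\end{Conjecture}

Gubler \cite{G07} proved this when $A$ is totally degenerate at some
place. Yamaki \cite{Y16}, \cite[Theorem~1.5]{Y18} reduced it to the case
where $A$ has trivial trace and is \emph{nowhere degenerate}, meaning that
it has potentially good reduction above every point of codimension $1$
of $\BB$. He proved it for curves and divisors in \cite{Y17}. From those
two results he deduced the case of nowhere degenerate abelian varieties of
dimension $5$ with trivial trace \cite[Theorem~1.3]{Y5}.

The conjecture is now a theorem. In characteristic $0$ it was proved by
complex analytic methods by Gao and Habegger \cite{GH} and by Cantat, Gao,
Habegger and Xie \cite{CGHX}. Xie and Yuan \cite{XY} settled all
characteristics. They produce a dense set of torsion points by a study of
non-proper intersections, and then apply the Manin--Mumford theorem of
Raynaud and Hrushovski. Recently Lin, Lu and Yap \cite{LLY} gave a proof
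without that theorem, valid over all globally valued fields. It uses
Arakelov theory over adelic curves, including an extension of
Moret-Bailly's key formula and an equidistribution theorem for heights.

\subsection{Results}

The purpose of this note is to give a short proof of the following
theorem, whose case $\dim(A) = 5$ is the main theorem of \cite{Y5}.

\begin{Theorem} \label{thm:intro}
In a nowhere degenerate abelian variety over $\Kb$ with trivial
$\Kb/k$-trace, every closed subvariety with dense small points is a
torsion subvariety.
\end{Theorem}

No case of the Bogomolov or Manin--Mumford conjecture for subvarieties of
positive dimension is assumed. In particular, the case of divisors is
proved below. Yamaki's reduction is needed only for the following
consequence, which contains \cite[Theorem~1.4]{Y5}.

\begin{Corollary} \label{cor}
Conjecture~\ref{conj} holds for every abelian variety over $\Kb$.
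\end{Corollary}

The proof of Theorem~\ref{thm:intro} has three steps.
\begin{enumerate}
\item No divisor has height $0$. Otherwise some non-constant rational
function would take values in $k$ at torsion points, and this contradicts
the Lang--N\'eron theorem (\S\ref{sub:div}).
\item Suppose that $X$ has dense small points and that a homomorphism maps
it generically finitely onto an abelian variety. By the Hodge index
theorem, a branch divisor would have height $0$. So there is none, and $X$
is a translate of an abelian subvariety (\S\ref{sub:diff}).
\item A dimension count, involving only products and images, reduces the
general case to the second step (\S\ref{sub:main}).
\end{enumerate}

Several ideas come from earlier work. The statement of the first step is
Yamaki's \cite{Y17}, and his proof also moves the divisor in a linear
system. Our proof begins with the numerical identity for torsion sections
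that is central in \cite{XY}. The third step adapts the induction of
\cite{XY} on the fiber dimension of an addition morphism. The work closest
to ours is \cite{LLY} (see \S1.3 there). Its authors also reduce to
divisors, use generic fibers in place of fibers over torsion points, and
obtain a divisor of height $0$ from one contracted by a difference
morphism. The use of difference morphisms goes back to
\cite{Ullmo, Zhang}, and our use of the equality case of the Hodge index
theorem is in the spirit of Yuan and Zhang \cite{YZ}.

Compared with \cite{LLY}, each step is simplified. A Galois argument
replaces the key formula. The classical Hodge index theorem, applied where
two sheets of a covering meet, replaces equidistribution. Finally, the
parameters of the generic fibers are kept as extra coordinates, so the
induction stays over $\Kb$ and needs no heights over more general fields.

\section{Proof}

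Varieties are integral, and line bundles are written additively.
A \emph{coset} is a translate of an abelian subvariety. To
\emph{enlarge $K$} is to replace it by a finite extension, $\BB$ by its
normalization there, and $\mathcal{H}$ by its pull-back. This only rescales
heights, so any finitely many objects over $\Kb$ may be assumed to be
defined over $K$.

\subsection{Preliminaries} \label{sub:prelim}

We call an abelian variety over $\Kb$ \emph{admissible} if it is nowhere
degenerate and has trivial trace. Both conditions are invariant under
isogeny, and they hold for a product if and only if they hold for the
factors (cf.\ \cite{ST}). By Poincar\'e reducibility, quotients of
admissible abelian varieties are admissible, and torsion points of a
quotient lift to torsion points. Having dense small points is preserved by
products. It is also preserved by images under a homomorphism $f$, because
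$\widehat{h}_{L'} \circ f \leq c\, \widehat{h}_L$ for some constant $c$.

We use the following classical theorems.

\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item \emph{Lang--N\'eron} \cite[Chapter~6]{Lang}.
Let $A$ be an abelian variety with trivial $\Kb/k$-trace, defined over a
finite extension $K'$ of $K$. Then $A(K')$ is finitely generated, and the
points of $A(\Kb)$ of canonical height $0$ are torsion.

\item \emph{Hodge index theorem.}
Let $M$ be a nef line bundle on a projective variety $V$ of dimension
$n+1 \geq 2$ over $k$. Then the form
$\langle \alpha, \beta \rangle = \alpha \cdot \beta \cdot M^{n-1}$ on
$\operatorname{Pic}(V) \otimes \mathbb{R}$ is not positive definite on any
plane. (For ample $M$, cut by hyperplanes and desingularize to reduce to
\cite[V.1.9]{Hart}. The nef case is a limit of the ample case.)

\item \emph{Purity} \cite[X.3.1]{SGA1} \emph{and the Serre--Lang theorem}
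\cite[\S18]{Mum}.
Let $\nu : Y \to P$ be a finite surjective separable morphism from a
normal variety to an abelian variety over $\Kb$. If $\nu$ is unramified at
all points of codimension $1$, then it is \'etale, and $Y$ is an abelian
variety.
\end{enumerate}

We first pass to a base of dimension $1$ by means of the generic curve,
a device also used in \cite{G08}.

\begin{Lemma} \label{lem:curve}
Let $A$ be admissible and let $X \subset A$ have dense small points.
There are a function field $K_1$ of a curve over an algebraically closed
field $k_1$ and an embedding $\Kb \subset \overline{K_1}$ such that,
relative to $K_1/k_1$, the base change of $A$ is admissible and that of
$X$ has dense small points.
\end{Lemma}

\begin{proof}
We may assume that $b := \dim(\BB) \geq 2$, that $A$ is defined over $K$,
and that $\mathcal{H}$ is very ample. Let $k_1$ be an algebraic closure of
the function field of $|\mathcal{H}|^{b-1}$, and let
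$C \subset \BB \otimes_k k_1$ be the intersection of the $b-1$ generic
hyperplanes. The map $C \to \BB$ is dominant and misses every closed
subset of codimension at least $2$. By Bertini's theorems
\cite[6.10, 6.11]{Jou}, $C$ is a smooth irreducible curve, and
$C' := C \times_{\BB} \BB'$ is irreducible whenever $\BB'$ is the
normalization of $\BB$ in a finite extension $K'$. Put
$K_1 := k_1(C) \supset K$ and extend this inclusion to the algebraic
closures.

Each point of $C$ lies over a point of $\BB$ of codimension at most $1$,
so $A$ remains nowhere degenerate.

A point $x \in \mathbb{P}^N(K')$ is a rational map from $\BB'$ that is
regular along $C'$. Its height over $K$ is
$\deg(x^*\OO(1)|_{C'})/[K':K]$. As $C'$ is irreducible and of degree
$[K':K]$ over $C$, this is also its height over $K_1$. Thus canonical
heights on $A(\Kb)$ are unchanged, and $X$ still has dense small points.

The irreducibility of $C'$ also shows that $K' \otimes_K K_1$ is a field
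when $K'/K$ is separable. Hence the separable closure of $K$ in any finite
extension $K_1'$ of $K_1$ is finite over $K$. Torsion points of order
invertible in $k$ are separable over $K$, so by (A) only finitely many of
them lie in $A(K_1')$. A non-zero homomorphism to $A$ from an abelian
variety defined over $k_1$ would give infinitely many for some $K_1'$.
So the trace remains trivial.
\end{proof}

\emph{From here through Proposition~\ref{prop:ind}, we assume that $\BB$
is a curve.} After enlarging $K$, an admissible $A$ extends to a
projective abelian scheme $\pi : \sA \to \BB$. Homomorphisms and rational
points extend as well. We write $\sX, \sD, \dots$ for the closures of
subvarieties $X, D, \dots$, and $F$ for the class of a fiber over $\BB$.

A line bundle $L$ on $A$ has a unique extension $\sL$ that is trivial on
the zero section; we call it \emph{normalized}. By uniqueness, the usual
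consequences of the theorem of the cube hold on $\sA$. Namely,
$[m]^*\sL = m\sL$ for odd $L$, while for even $L$ we have
$[m]^*\sL = m^2\sL$ and
\begin{equation} \label{eq:par}
(p_1 - p_2)^*\sL + (p_1 + p_2)^*\sL = 2p_1^*\sL + 2p_2^*\sL ,
\end{equation}
where $p_1, p_2 : \sA \times_{\BB} \sA \to \sA$ are the projections.
If $L$ is even and ample, then $\sL$ is nef. Indeed, it is ample on the
fibers, and its degree on the closure of a point $x$ is
$[K(x):K]\,\widehat{h}_L(x)$.

\begin{Lemma} \label{lem:zero}
If $L$ is even and ample and $X \subset A$ has dense small points, then
$\sL^{\dim(X)+1} \cdot \sX = 0$.
\end{Lemma}

\begin{proof}
Otherwise the nef line bundle $\sL|_{\sX}$ is big, so $m\sL - F$ has a
non-zero section on $\sX$ for some $m > 0$. Then
$\widehat{h}_L \geq 1/m$ on $X$ outside the zero locus of this section,
a contradiction.
\end{proof}

\subsection{Divisors} \label{sub:div}

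\begin{Proposition} \label{prop:div}
Let $A$ be admissible of dimension $g$, let $L$ be even and ample, and let
$D$ be a prime divisor on $A$. Then $\sL^g \cdot \sD > 0$.
\end{Proposition}

\begin{proof}
Since $\sL$ is nef, it is enough to rule out $\sL^g \cdot \sD = 0$.
Assume this equality. We regard a point $t \in A(\Kb)$ as a morphism
$\BB' \to \sA$ from a smooth projective curve finite over $\BB$.

\smallskip
\emph{Step 1. If $t \notin D$ is torsion, then $t(\BB')$ is disjoint from
$\sD$.} Let $\sN_{\pm}$ be the normalized extensions of
$\OO(D) \pm [-1]^*\OO(D)$. Then
\[
2\,\OO(\sD) = \sN_+ + \sN_- + \pi^*\beta
\]
for a line bundle $\beta$ on $\BB$. Since $[2]$ has degree $4^g$ and
$[2]^*\sL = 4\sL$, the projection formula gives
$\sL^g \cdot [2]^*\sN_{\pm} = \sL^g \cdot \sN_{\pm}$. Hence
$\sL^g \cdot \sN_{\pm} = 0$, and therefore $\deg(\beta) = 0$. If $mt = 0$
with $m > 0$, then $t^*[m]^*\sN_{\pm}$ is trivial, so
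$\deg(t^*\sN_{\pm}) = 0$. Thus the effective divisor $t^*\sD$ has degree
$0$, and it is empty.

\smallskip
\emph{Step 2. There is a non-constant regular function $\psi$ on a dense
open set $U \subset A$ such that $\psi(t) \in k$ for all torsion
$t \in U$.} Write $D_c$ for the translate of $D$ by $c$. As torsion points
are dense, there is a torsion point $a$ with $D_a \neq D$. By the theorem
of the square, the non-zero divisor $D_a + D_{-a} - 2D$ is the divisor of
a function $\varphi$. Choose a torsion point $b$ that does not stabilize
this divisor. Then
\[
\psi(x) := \varphi(x-b)/\varphi(x)
\]
is non-constant. Enlarge $K$ so that $a$, $b$ and $\varphi$ are defined
over it. The fibers of $\pi$ are irreducible and are preserved by
translation by $b$, so the divisor of $\psi$ on $\sA$ has no vertical
component. It is therefore supported on the $\sD_c$ with
$c \in \{0, \pm a, b, b \pm a\}$. Let $U$ be the complement of these $D_c$
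in $A$. If $t \in U$ is torsion, Step~1 applied to the points $t - c$
shows that $\psi$ is regular along $t(\BB')$. So $\psi(t)$ is a regular
function on $\BB'$, that is, an element of $k$.

\smallskip
\emph{Step 3. The contradiction.} Let $t$ range over the torsion points of
$A$ and $\sigma$ over $\operatorname{Aut}(\Kb/K)$. By Step~2, the open set
\[
\Omega := \{ (x,y) \in U \times U \mid \psi(x) \neq \psi(y) \}
\]
contains no pair $(t, \sigma t)$. Let $\Omega'$ be the union of the
translates $\Omega + (s,s)$ for $s \in A(\Kb)$. Then
\[
\Omega' = \{ (x,y) \mid y - x \notin G \},
\]
where $G \subsetneq A$ is the closed subgroup of translations fixing
$\psi$. For a given $(x,y)$, the condition $(x-s, y-s) \in \Omega$ is open
in $s$, so the translates with $s$ torsion already cover $\Omega'$. By
quasi-compactness, finitely many of them do. Enlarge $K$ so that these
finitely many $s$ and the quotient $A \to A/G$ are defined over $K$. For
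these $s$ we have $(t, \sigma t) - (s,s) = (t-s, \sigma(t-s)) \notin
\Omega$. Hence $(t, \sigma t) \notin \Omega'$, which says that
$\sigma t - t \in G$.

So every torsion point of $A/G$ is fixed by every $\sigma$. Those of order
invertible in $k$ are separable over $K$, and hence $K$-rational. There are
infinitely many of them because $A/G \neq 0$. This contradicts (A).
\end{proof}

\subsection{Difference morphism and ramification} \label{sub:diff}

In this subsection, $A$ is admissible, $X \subset A$ is a closed
subvariety with dense small points, and $f : A \to P$ is a homomorphism of
abelian varieties with
\[
f(X) = P, \qquad \dim(X) = \dim(P) =: n .
\]
Note that $P$ is admissible. The key lemma says that two sheets of
$X \to P$ cannot meet over a divisor.

\begin{Lemma} \label{lem:sheets}
Let $W \subset X \times_P X$ be a closed subvariety of dimension $n$ that
dominates $P$ and differs from the diagonal $\Delta$. Then the image of
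$W \cap \Delta$ in $P$ contains no prime divisor.
\end{Lemma}

\begin{proof}
Suppose that a closed subvariety $R$ of $W \cap \Delta$ maps onto a prime
divisor $D$ of $P$. Let $V$ be the blow-up of
$\mathscr{W} \subset \sA \times_{\BB} \sA$ along $\mathscr{R}$, with
exceptional Cartier divisor $E$ and projections $p_1, p_2 : V \to \sX$.
Take even ample line bundles $L$ on $A$ and $L_P$ on $P$. On $V$ we have
the nef line bundles
\[
M := p_1^*f^*\sL_P = p_2^*f^*\sL_P, \qquad N := (p_1 - p_2)^*\sL
\]
and the form
$\langle \alpha, \beta \rangle := \alpha \cdot \beta \cdot M^{n-1}$.
We claim that
\begin{equation} \label{eq:numbers}
\langle M, M \rangle = \langle M, N \rangle = 0, \qquad
\langle M, F \rangle > 0, \qquad \langle N, F \rangle > 0 .
\end{equation}

By Lemma~\ref{lem:zero}, $(\sL + f^*\sL_P)^{n+1} \cdot \sX = 0$. All terms
of the binomial expansion are non-negative, so all vanish. Hence
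$M^{n+1} = 0$ and $p_i^*\sL \cdot M^n = 0$ for $i = 1,2$. Both terms on
the left of \eqref{eq:par} are nef, so $N \cdot M^n = 0$ as well.

The last two numbers in \eqref{eq:numbers} are intersection numbers on
$W$. The first is positive because $W \to P$ is generically finite. For
the second, take $w \in W$ isolated in its fiber over $P$. The morphism
$p_1 - p_2$ is not constant on $W$, since it vanishes on $R$ but not
identically. So some member of some $|mL|$ passes through $(p_1-p_2)(w)$
without containing $(p_1-p_2)(W)$. Its pull-back to $W$ has a component
through $w$. This component is generically finite over its image in $P$,
so it has positive degree with respect to $M$. This proves
\eqref{eq:numbers}.

Put $\lambda := \langle N, F \rangle / \langle M, F \rangle > 0$,
$\delta := N - \lambda M$ and $H := M + F$. Then
\[
\langle H, H \rangle > 0, \qquad \langle \delta, H \rangle = 0, \qquad
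\langle \delta, \delta \rangle = \langle N, N \rangle \geq 0 .
\]
By (B), the form is negative semidefinite on $H^{\perp}$. Hence $\delta$
is isotropic and orthogonal to all of $H^{\perp}$. Being orthogonal to $H$
too, it is orthogonal to every class. In particular,
\[
\lambda\, M^n \cdot E = N \cdot M^{n-1} \cdot E .
\]
The right side is $0$, because $p_1 - p_2$ maps $E$ into the zero section,
on which $\sL$ is trivial. The left side is a positive multiple of
$\sL_P^n \cdot \sD$, because $E$ maps onto $\sD$. This contradicts
Proposition~\ref{prop:div}.
\end{proof}

\begin{Proposition} \label{prop:finite}
Under the assumptions of this subsection, $X$ is a coset.
\end{Proposition}

\begin{proof}
We may assume that $X \to P$ is separable. Indeed, in characteristic
$p > 0$, let $q$ be its inseparable degree and let
$\mathrm{Fr} : A \to A^{(q)}$ be the Frobenius isogeny. The image of $X$
under $(f, \mathrm{Fr}) : A \to P \times A^{(q)}$ has function field
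$\Kb(P) \cdot \Kb(X)^q$, which is separable over $\Kb(P)$. Since
$(f, \mathrm{Fr})$ is a homomorphism that is injective on points, we may
replace $X$ by this image.

Let $\nu : Y \to P$ be the normalization of $P$ in $\Kb(X)$, and let
$u : Y \dashrightarrow X$ be the natural birational map. There is an open
set $P^{\circ} \subset P$, with complement of codimension at least $2$,
such that $\nu$ is flat and $u$ is regular on
$Y^{\circ} := \nu^{-1}(P^{\circ})$. The scheme
$Y^{\circ} \times_{P^{\circ}} Y^{\circ}$ is finite, flat and generically
\'etale over $P^{\circ}$. So it is reduced, and each of its irreducible
components dominates $P^{\circ}$.

Suppose that $\nu$ is ramified at a point $y$ of codimension $1$. Then the
diagonal of $Y^{\circ} \times_{P^{\circ}} Y^{\circ}$ is not an open
subscheme near the image of $y$. By reducedness, another component passes
through that point. Let $W$ be the closure of the image of this component
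under $u \times u$. It has dimension $n$ and dominates $P$, and
$W \neq \Delta$ because $u$ is birational. The image of $W \cap \Delta$ in
$P$ contains $\nu(y)$, contrary to Lemma~\ref{lem:sheets}.

By (C), then, $Y$ is an abelian variety. A rational map between abelian
varieties is a homomorphism followed by a translation, so $X = u(Y)$ is a
coset.
\end{proof}

\subsection{Proof of the main theorem} \label{sub:main}

It remains to allow fibers of positive dimension.

\begin{Proposition} \label{prop:ind}
Let $A$ be admissible, let $X \subset A$ be a closed subvariety with dense
small points, and let $f : A \to P$ be a homomorphism of abelian
varieties. If $f(X)$ is a coset, then so is $X$.
\end{Proposition}

\begin{proof}
We argue by induction on $e := \dim(X) - \dim(f(X))$, for all $A$, $X$ and
$f$ at once. Say $f(X)$ is a translate of the abelian subvariety $P_0$.
After composing $f$ with a homomorphism $P \to P_0$ that restricts to an
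isogeny on $P_0$, we may assume $f(X) = P$. The case $e = 0$ is
Proposition~\ref{prop:finite}, so let $e > 0$.

For $r \geq 0$, let $X_r \subset P^r \times A$ be the image of $X^r$ under
\[
(x_1, \dots, x_r) \mapsto (f(x_1), \dots, f(x_r),\ x_1 + \dots + x_r).
\]
It has dense small points and maps onto $P^r$. The general fiber has
dimension $e_r := \dim(X_r) - r\dim(P) \leq \dim(A)$. Take the least $r$
for which $e_r$ is maximal. As $e_0 = 0$ and $e_1 = e$, we have
$r \geq 1$ and
\[
e_{r-1} < e_r, \qquad e_{2r} \leq e_r .
\]

We claim that $X_r$ is a coset. Write $Z_a \subset A$ for its fiber over
$a \in P^r$, so that $Z_a + Z_b$ is the fiber of $X_{2r}$ over $(a,b)$.
Fix a general $a$ and an irreducible component $S$ of $Z_a$. For general
$b$ and any irreducible component $T$ of $Z_b$, we have
$\dim(S) = \dim(T) = e_r \geq \dim(S+T)$. Since $S+T$ is irreducible, it
equals both $S + t$ and $s + T$ for all $s \in S$ and $t \in T$. Thus
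\[
S - s = T - t \qquad (s \in S,\ t \in T).
\]
So $G := S - s$ does not depend on $s \in S$. It is therefore an abelian
subvariety, of dimension $e_r$, and every such $T$ is a translate of it.
Hence $Z_b$ is stable under $G$ for general $b$, and $X_r$ is stable under
$\{0\} \times G$. The image of $X_r$ in $P^r \times (A/G)$ has dimension
$r\dim(P)$ and maps onto $P^r$. It is a coset by
Proposition~\ref{prop:finite}, and so is its inverse image $X_r$.

Now the homomorphism
\[
(P^{r-1} \times A) \times A \to P^r \times A, \qquad
((a,z),x) \mapsto (a, f(x), z + x)
\]
maps $X_{r-1} \times X$ onto the coset $X_r$, and
\[
\dim(X_{r-1} \times X) - \dim(X_r) = e_{r-1} + e - e_r < e .
\]
By the induction hypothesis, $X_{r-1} \times X$ is a coset. Hence so is
its projection $X$.
\end{proof}

We return to a base $\BB$ of arbitrary dimension.

\begin{Theorem}[Theorem~\ref{thm:intro}] \label{thm:main}
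Let $A$ be admissible. Then every closed subvariety $X$ of $A$ with dense
small points is a torsion subvariety.
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{prop:ind} with $P = 0$ over the field given by
Lemma~\ref{lem:curve}. It shows that $X$ becomes a coset over
$\overline{K_1}$. Hence $X(\Kb)$ is closed under
$(x,y,z) \mapsto x - y + z$, and $X$ is a translate of an abelian
subvariety $G$ of $A$. Its image in $A/G$ is a point of canonical height
$0$, which is torsion by (A). Lifting this point to a torsion point $\tau$
of $A$, we obtain $X = G + \tau$.
\end{proof}

Corollary~\ref{cor} follows as well. By \cite[Theorem~1.5]{Y18}, the
conjecture for an abelian variety is equivalent to the conjecture for the
quotient of its maximal nowhere degenerate abelian subvariety by the image
of its trace. That quotient is admissible (cf.\ \cite[Remark~5.4]{Y18}),
so Theorem~\ref{thm:main} applies to it.

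\end{document}
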